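# The boxicity of locally planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graph embedded in a surface of Euler genus g, with edge-width at least a polynomial in g, has boxicity at most 3 if the surface is orientable and at most 4 otherwise. Both bounds are attained on every surface. Thus a conjecture of Esperet and Joret is true for all orientable surfaces and false for all non-orientable ones. We also prove Esperet's conjecture that deleting O(g) vertices from any graph of Euler genus g leaves a graph of boxicity at most 3.

## 1. Introduction

A *box* in ℝ^d is a product of d closed intervals. A *representation* of a graph assigns a box to each vertex so that two boxes meet exactly when their vertices are adjacent. The *boxicity* box(G) is the least d for which G has a representation in ℝ^d. The *edge-width* of an embedded graph is the length of a shortest non-contractible cycle.

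**Previous results.** Thomassen [10] proved that planar graphs have boxicity at most 3. For Euler genus g, the maximum boxicity is Θ(√(g log g)) (Scott and Wood [8]). Esperet and Joret [2] showed that, on any fixed surface, graphs of sufficiently large edge-width have boxicity at most 42. They conjectured that the right bound is 3 on every surface.

The best previous bounds that I know of are due to Esperet [1]:

- On the orientable surface with h handles, edge-width at least 40(2^h − 1) implies boxicity at most 5. For non-orientable surfaces he sketches a bound of 6.
- From any graph of Euler genus g ≥ 1 one can delete at most 60g − 30 vertices to leave boxicity at most 5. He conjectured that O(g) deletions suffice for boxicity 3.

**New results.** Throughout, Σ is a closed connected surface of Euler genus g ≥ 1.

**Theorem 1.** There is a polynomial f such that every graph embedded in Σ with edge-width at least f(g) has boxicity at most 3 if Σ is orientable, and at most 4 otherwise.

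**Theorem 2.** Every triangulation of Σ with edge-width at least 4 has boxicity at least 3, and at least 4 if Σ is non-orientable.

So a triangulation of large edge-width has boxicity exactly 3 or exactly 4, according to whether the surface is orientable. This decides the Esperet–Joret conjecture for every surface. The threshold f is polynomial rather than exponential. It is not optimised, and for small genus it exceeds the threshold in [1].

**Theorem 3.** Every graph embeddable in Σ has a set X of at most 20g − 13 vertices whose deletion leaves a graph of boxicity at most 3.

This proves Esperet's conjecture. The linear order is necessary, as disjoint copies of K₈ minus a perfect matching show [1].

To prove Theorem 1, we realise Σ as a union of unit lattice squares in ℝ³ or ℝ⁴, and cut the graph into matching pieces. Each piece is represented by rectangles tiling its square. The key step (Section 4) shows that such a tiling can be prescribed arbitrarily along the boundary of the square, so that the pieces fit together.

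## 2. Preliminaries

Graphs are finite and simple; see [6] for standard facts about embeddings. Boxes have the *Helly property*: pairwise intersecting boxes have a common point.

A *triangulated disc* is a plane graph that is bounded by a cycle and whose inner faces are triangles. A triangulation of Σ or of a disc is *flag* if every triangle of the graph bounds a face (an inner face, for a disc). Such graphs contain no K₄. A *crossing* of a triangulated disc is a path joining two boundary vertices and otherwise lying in the interior.

### Three quoted theorems

Let F be a flag triangulated disc with boundary cycle n, e, s, w and at least one interior vertex. A *layout* of F is a dissection of a rectangle into rectangles R_v, one for each interior vertex v, such that:

- no point lies in four of the rectangles;
- R_u meets R_v exactly when uv is an edge;
- R_v meets the top, right, bottom or left side exactly when v is adjacent to n, e, s or w, respectively.

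**Theorem A** (rectangular duals; Koźmiński and Kinnen [5]). Every such F has a layout.

**Theorem B** (Thomassen [10]; see [1, Theorem 6]). Consider a plane triangulation with outer triangle u₁u₂u₃. The graph induced by its inner vertices has a representation in [0,1]³ in which a box meets the face x_i = 0 exactly when its vertex is adjacent to u_i.

**Theorem C** (Robertson and Seymour [7]; polynomial bound by Gorsky, Seweryn and Wiederrecht [3]). There is a polynomial p, independent of Σ, with the following property. If a graph F embeds in Σ, then every graph embedded in Σ with face-width at least p(|V(F)|) has an F minor.

For triangulations, face-width equals edge-width.

### Reduction to flag triangulations

The first lemma is standard.

**Lemma 4.** A graph G embedded in Σ with edge-width at least k is an induced subgraph of a triangulation of Σ with edge-width at least k.

*Proof.* Extend G to a triangulation and subdivide each new edge k times. The resulting graph G′ contains G as an induced subgraph and has edge-width at least k.

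In each face of G′, with boundary v_{0,1},…,v_{0,m}, draw concentric cycles v_{i,1},…,v_{i,m} for 1 ≤ i ≤ k. Add the edges v_{i,j}v_{i+1,j} and v_{i,j}v_{i+1,j+1}, and a central vertex joined to the innermost cycle.

A cycle of length less than k through a central vertex stays within one face of G′. Any other cycle of length less than k is homotopic, by v_{i,j} ↦ v_{0,j}, to a closed walk of G′ of length less than k. In both cases it is contractible. ∎

Let G be a triangulation of edge-width at least 4. Each triangle bounds a unique disc, and any two of these discs are nested or have disjoint interiors. Delete the vertices inside the maximal discs. What remains is a flag triangulation H of Σ, called the *frame* of G as in [1]. It is an induced subgraph of G, so its edge-width is at least that of G. We recover G from H by *filling* triangles, that is, by gluing one plane triangulation along its outer triangle onto each of some triangles of H.

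A triangle is a *T* in a representation if its vertices can be named u, v, w so that, for two coordinates i ≠ j in which their intervals have positive length:

- in coordinate i, the intervals of v and w meet in a single point, which is interior to the interval of u;
- in coordinate j, the three intervals have a common endpoint, with u on one side of it and v, w on the other.

In a layout, the three rectangles of a triangle have a common point. This point is interior to the dissected rectangle, and the angles there are π, π/2, π/2. So every triangle in a layout is a T.

The next lemma is a version of the corner argument of [10] and [1].

**Lemma 5.** Let d ≥ 3, and let H be a K₄-free graph with a representation in ℝ^d in which every triangle is a T. Then every graph obtained from H by filling triangles has boxicity at most d.

*Proof.* Enlarge every interval at both ends by small generic amounts. The intersection graph is unchanged, and in each coordinate all endpoints are now distinct.

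Let uvw be a triangle, named as above, and let J be the intersection of its three boxes. Each endpoint of each interval of J is an endpoint for exactly one of u, v, w, its *owner*, and is interior to the intervals of the other two. In coordinate i the two owners are v and w. In coordinate j they are u and one of v, w, say v.

Choose an endpoint of J in a third coordinate. If its owner is u, v or w, choose in coordinates (i, j) the endpoints owned by (w, v), (w, u) or (v, u), respectively. In all remaining coordinates choose interior values. This gives a point of J near which the three boxes are half-spaces normal to three different axes.

No other box contains this point, since H is K₄-free. In particular, different triangles give different points. Near each point, insert a small, suitably reflected copy of the representation from Theorem B. ∎

### Neighbour walks

Let P′ be a subpath of a path or cycle P in a triangulated disc. Fix a side of P, and suppose that at every vertex of P′ some edge leaves P on that side. List these edges in their natural order along P′.

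Consecutive edges lie on a common face. Hence their far ends are either equal, or adjacent with a common neighbour on P′. We call the sequence of far ends the *neighbour walk* of P′ on that side. At an inner vertex of an induced path, an edge does leave on each side that contains a face.

## 3. Proof of Theorem 2

We use the nerve theorem, a standard source of obstructions to representations by convex sets (see [9]).

It suffices to treat the frame H. Suppose H has a representation in ℝ^d, where d ∈ {2, 3}, and let U be the union of the boxes. By the Helly property, the nerve of the boxes is the clique complex of H. Since H is flag, this complex is a triangulation of Σ. By the nerve theorem, U is homotopy equivalent to Σ.

As U is a compact polyhedron, Alexander duality gives

$$H^2(\Sigma;\mathbb Z)\cong H^2(U;\mathbb Z)\cong \widetilde H_{d-3}(S^d\setminus U;\mathbb Z).$$

The right-hand side is zero for d = 2 and free abelian for d = 3. The left-hand side is ℤ if Σ is orientable and ℤ/2 otherwise. So d = 2 is impossible, and d = 3 is impossible if Σ is non-orientable. ∎

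## 4. Layouts with prescribed boundary

A *quad* is a flag triangulated disc D with four distinct boundary vertices, its *corners*, that divide the boundary into four induced paths. These are its top, right, bottom and left *sides*. Edges between different sides are allowed.

Form D⁺ by adding an outer cycle n, e, s, w, with each new vertex joined to the corresponding side. Since the sides are induced, D⁺ is flag. A *layout of D* means a layout of D⁺.

In a layout, the rectangles of a side with m edges appear along the corresponding geometric side in path order. They are separated by m *breakpoints*, and the set of these is the *trace* on that side. A layout can be *stretched* by applying an increasing homeomorphism to either coordinate. Horizontal stretching does not affect the vertical positions of breakpoints, and vice versa.

**Lemma 6.** Let D be a quad with no edge between its top and bottom sides. Then D has a layout in which all top breakpoints lie strictly to the left of all bottom breakpoints. By symmetry, it also has one in which they lie strictly to the right.

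*Proof.* Let a be the top right corner and b the bottom left corner. The neighbour walk of the bottom side runs from the neighbour of b on the left side to an inner vertex of the right side. It avoids the bottom side, which is induced, and it avoids the top side by hypothesis. Continuing up the right side, we see that there is a path from b to a with no other vertex on the top or bottom. Let Q be a shortest such path.

Then nQs is an induced path of D⁺, and it splits D⁺ into two discs. To the disc containing w, add a new vertex e′ adjacent to every vertex of nQs. The result is a flag triangulated disc bounded by n, e′, s, w. By Theorem A it has a layout, and the rectangles along its right side are those of Q, in order. Likewise the other disc gives a layout with Q along its left side.

Stretch one layout vertically so that the two traces on Q agree. Place the layouts side by side, and merge the two rectangles of each vertex of Q. This is a layout of D in which the vertical seam passes through the interiors of R_a and R_b. Since a is rightmost on the top, all top breakpoints lie left of the seam. Since b is leftmost on the bottom, all bottom breakpoints lie right of it. ∎

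**Lemma 7.** Let a triangulated disc D be divided into a 4×4 array of quads, in which neighbouring quads share a side. Suppose no quad has an edge between opposite sides. Divide a square correspondingly into 16 cells, and prescribe an arbitrary trace of the right size on each cell side along the boundary of the square. Then the quads have layouts in their cells that have the prescribed traces and agree on all shared sides.

*Proof.* The upper left and lower right 2×2 blocks contain one vertical pair of cells in each column. For each such pair, choose layouts by Lemma 6 so that, in both cells, the breakpoints on the shared side lie to the right of those on the opposite side.

The other two blocks contain one horizontal pair in each row. For these, use Lemma 6 with the axes exchanged, so that the breakpoints on the shared side lie above those on the opposite side.

Consider a column. Going down from the top, stretch each cell above the vertical pair horizontally, so that its top trace matches the trace already fixed there. Going up from the bottom, do the same for the cells below the pair. This fixes a trace α at the top of the pair and a trace β at its bottom.

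On the shared side of the pair, choose a trace γ lying entirely to the right of both α and β. By the choice of layouts, horizontal stretches give the upper cell the traces α, γ and the lower cell the traces γ, β.

Do this in every column. Then treat every row in the same way, using vertical stretches. ∎

In Lemma 7, each vertex v receives one, two or four rectangles. Because the traces agree, their union is a rectangle R_v. It meets exactly the cells whose quads contain v, and it meets each in the rectangle assigned there. So the rectangles R_v represent D. Every face of D is a T at a point interior to the square.

## 5. Finding a prescribed graph in a triangulation

Let Γ be a graph embedded in a surface homeomorphic to Σ, and let H be a triangulation of Σ. A *copy* of Γ in H is the image of Γ under a homeomorphism of the surfaces that sends vertices of Γ to vertices of H and edges of Γ onto paths of H.

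Theorem C will give copies of cubic graphs. The next lemma lets us create vertices of degree up to five.

**Lemma 8.** Let the boundary vertices of a triangulated disc be partitioned into five subpaths A₁,…,A₅, in cyclic order. Suppose there are:

- a crossing from A₁ to A₃;
- four disjoint crossings Y₁,…,Y₄ starting in A₂, numbered in order from A₁ towards A₃, where Y₁, Y₂ end in A₅ and Y₃, Y₄ end in A₄.

Then there are a vertex v and disjoint connected vertex sets Z_i ⊇ A_i (1 ≤ i ≤ 5), each avoiding v and containing a neighbour of v.

*Proof.* Because of Y₁ and Y₄, no edge joins A₁ to A₃, and no vertex of Y₂ ∪ Y₃ has a neighbour in A₁ ∪ A₃.

Let P = p₀…p_k be a shortest crossing from A₁ to A₃. It is induced, and P′ = p₂…p_{k−2} has no neighbour in A₁ ∪ A₃. The path P separates A₂ (above) from A₄ ∪ A₅ (below). So Y₂ and Y₃ meet P, and they do so only in P′. Let U and L be the neighbour walks of P′ above and below P. Both avoid P ∪ A₁ ∪ A₃.

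Let Z₂ consist of A₂, U, and the part of Y₂ that starts in A₂ and stops just before first meeting P. This set is connected and contains a neighbour of every vertex of P′.

Let Z₄ consist of A₄ and the part of Y₃ that starts in A₄ and stops just before first meeting P. Define Z₅′ in the same way from A₅ and Y₂. These two sets are connected and disjoint, and both meet L.

Follow L from a vertex of Z₅′ towards a vertex of Z₄, and stop at the first vertex t′ in Z₄. Add the vertices before t′ to Z₅′, obtaining Z₅. The vertex t just before t′ differs from t′, so t and t′ have a common neighbour v on P′.

Finally, let Z₁ and Z₃ consist of A₁ and A₃ together with the corresponding components of P − v. ∎

**Lemma 9.** There is a polynomial q with the following property. Let Γ have maximum degree at most 5 and be embedded in Σ with every face a disc bounded by a cycle. Then every triangulation H of Σ with edge-width at least q(|V(Γ)|) contains a copy of Γ.

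*Proof.* Draw a small circle around each vertex of Γ, and call the points where edges cross it *terminals*. Divide the circle into five arcs, each containing at most one terminal. Replace the inside of the circle by five crossings arranged as in Lemma 8. Give them distinct non-terminal ends, and let the crossing from A₁ to A₃ share one edge with each Y_i. The resulting graph Γ′ is cubic, has O(|V(Γ)|) vertices, and has all faces bounded by cycles.

Let F be the barycentric subdivision of the embedding of Γ′. It is a flag triangulation of Σ with O(|V(Γ)|) vertices, and it contains a subdivision of Γ′. For a suitable q, Theorem C gives an F minor in H. Contracting spanning trees of its branch sets gives a second embedding of F in Σ.

We claim that the two embeddings differ by a homeomorphism. By Euler's formula, the second has at least 2|E(F)|/3 faces, with equality only if all faces are discs. Every face has length at least 3, so equality holds and all faces are triangles. No triangle bounds two faces, as Σ is not the sphere. Since F has exactly 2|E(F)|/3 triangles, both embeddings have the same facial triangles. This proves the claim.

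Keep only the subdivision of Γ′ and undo the contractions. At most three retained edges enter each branch tree, so a path or a subdivided claw within the tree joins them. This gives a copy of Γ′ in H.

Apply Lemma 8 inside each circle of this copy. It gives paths from one vertex v to all the terminals, lying in the closed disc and disjoint except at v. Within a slightly larger disc, this star is isotopic to the original star of Γ. Replacing each circle and its contents by this star gives a copy of Γ. ∎

## 6. Proof of Theorem 1

A *lattice surface* in ℝ^d is a finite union of unit squares of the integer lattice that is a closed connected surface, and in which every lattice point lies in at most five squares.

**Lemma 10.** The surface Σ is homeomorphic to a lattice surface with O(g) squares. This can be taken in ℝ³ if Σ is orientable, and in ℝ⁴ otherwise.

*Proof.* Suppose Σ is orientable with h handles. Let Ω be [0, 2h+1] × [0, 3] with the open squares (2i−1, 2i) × (1, 2) removed, for 1 ≤ i ≤ h. Take the boundary of Ω × [0,1]. Each of its lattice points lies in at most three horizontal and two vertical squares.

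Now suppose Σ is non-orientable. Let Π be the boundary sphere of [−1,1] × [0,1]². Let μ = {0} × [0,1]², with corners a, b, c, d in cyclic order, and write x^± = x ± (1,0,0). Consider the following two cycles on Π:

$$C_0=a\,b\,b^+c^+d^+d\,c\,c^-b^-a^-a,\qquad C_1=b\,b^+c^+d^+d\,a\,a^-b^-c^-c\,b .$$

The cycle C₁ arises from C₀ by replacing the sides ab, cd of μ with the sides bc, da. Put C_t = C_{t mod 2}, and let D_t be a disc in Π bounded by C_t. In ℝ³ × ℝ, define

$$S=(D_0\times\{0\})\ \cup\ \bigcup_{t=0}^{g}\bigl(C_t\times[t,t+1]\bigr)\ \cup\ \bigcup_{t=1}^{g}\bigl(\mu\times\{t\}\bigr)\ \cup\ (D_g\times\{g+1\}).$$

We check that the squares at each lattice point form a single cycle of length at most five.

- At levels 0 and g+1, a point inside the disc lies in at most four squares. A point on its boundary lies in at most three squares of the disc and two vertical squares.
- At a level 1 ≤ t ≤ g, a point other than a, b, c, d lies in four vertical squares.
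- At an odd level 1 ≤ t ≤ g, the squares at a are, in cyclic order: the one below ab, the square μ, the one above ad, the one above aa⁻, and the one below aa⁻. Even levels and the points b, c, d are analogous.

Hence S is a lattice surface. For 1 ≤ t ≤ g, its part between levels t − ½ and t + ½ has two boundary circles. This part deformation retracts to C_t ∪ μ, which is connected and has Euler characteristic −1. So it is a projective plane with two holes. The two end parts are discs. Thus S is non-orientable of Euler genus g. ∎

By Lemmas 4, 5 and 10, Theorem 1 follows from the next proposition, applied to the frame.

**Proposition 11.** Let S ⊂ ℝ^d be a lattice surface with N squares, homeomorphic to Σ. Let H be a flag triangulation of Σ whose edge-width is at least a suitable polynomial in N. Then H has a representation in ℝ^d in which every triangle is a T.

*Proof.*

**Step 1: cutting H into quads.** Let Γ_k be the graph on S obtained by dividing each unit square into a k×k grid. It has maximum degree at most 5. Call the faces of Γ₄ *cells*.

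By Lemma 9, H contains a copy of Γ₈, and therefore a copy of Γ₄. Write P_e for the path corresponding to an edge e of Γ₄. Every edge of H lies in a closed face of the copy of Γ₈. Hence:

(∗) If e and e′ are opposite sides of a cell, then no edge of H joins P_e to P_{e′}.

Among all copies of Γ₄ satisfying (∗), take one with the fewest vertices. A chord of P_e would lie in one of the two cells incident with e. Rerouting P_e along it would give a smaller copy that still satisfies (∗). So every P_e is induced.

Use the homeomorphism of this copy to regard H as drawn on S. The part of H in each cell is a quad with no edge between opposite sides.

**Step 2: the boxes.** Choose a trace on every edge of Γ₄ contained in a lattice edge, and apply Lemma 7 in each unit square σ of S. Each vertex v drawn in the closed square σ receives a rectangle R_v^σ ⊂ σ, and these rectangles represent the part of H in σ. The rectangle R_v^σ meets a side of σ only if v is drawn on that side. In that case, the two squares containing the side assign v the same segment of it.

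Let B_v be the smallest box containing all the rectangles R_v^σ. Let τ_v be the lattice point, open lattice edge or open lattice square in which v is drawn. Each factor of the product τ_v is either {k} or (k, k+1), for an integer k. The boxes have two properties.

(a) *If a factor of τ_v is (k, k+1), the corresponding interval of B_v lies in (k, k+1). If it is {k}, the interval lies in [k − ¼, k + ¼].*

This holds for each R_v^σ, and therefore for B_v.

(b) *B_v ∩ σ = R_v^σ for each square σ of S containing τ_v.*

If τ_v is an open square, this is trivial. If τ_v is an open edge, the two rectangles extend from the same segment in two different signed coordinate directions, and (b) follows. If τ_v is a point, then v has one segment on each edge of S at that point, and these segments have different signed coordinate directions. Each R_v^σ is spanned by the two segments lying in σ, and (b) follows again.

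**Step 3: the boxes represent H.** Every edge uv of H lies in some square σ, so B_u meets B_v.

Conversely, suppose B_u meets B_v. We claim that some square σ of S contains both τ_u and τ_v. By (a), in each coordinate the factors of τ_u and τ_v are equal, or one is an endpoint of the other. If one of τ_u, τ_v lies in the closure of the other, the claim is clear.

Otherwise there is a coordinate i in which τ_u is a point and τ_v is an interval, and a coordinate j in which the reverse holds. By (a), the i-th interval of B_u meets the open i-th factor of τ_v. So some square σ of S containing τ_u has the closure of that factor as its own i-th factor. The directions of σ are i and j. Hence τ_u is an edge in direction j and, symmetrically, τ_v is an edge in direction i. They agree in all other coordinates, so σ contains τ_v as well. This proves the claim.

Now B_u, B_v and σ are pairwise intersecting boxes. By the Helly property and (b), R_u^σ meets R_v^σ. So uv is an edge.

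Finally, every triangle of H is a face. Its rectangles therefore form a T at a point interior to some square σ. By (b), its boxes form a T in the two coordinates of σ. ∎

## 7. Proof of Theorem 3

This section does not use Theorem C.

**Lemma 12.** Let D be a flag triangulated disc. Let P be a proper subset of its boundary vertices, with |P| ≥ 2, such that every edge with both ends in P is a boundary edge. Then D is an induced subgraph of a quad whose top side contains P.

*Proof.* Consider each boundary arc x₀…x_m with m ≥ 2 whose ends lie in P and whose inner vertices do not. Outside D, add a path y₁…y_m, and join each y_i to x_{i−1} and x_i.

All new triangles are faces. The new boundary consists of P and the new vertices, and it is a chordless cycle of length at least 4. Take an edge y₁y₂ as the bottom side, the two adjacent boundary edges as the left and right sides, and the rest as the top. ∎

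We prove Theorem 3 by induction on g. By Lemma 4, we may assume that the graph G is a triangulation of Σ.

Suppose G has a non-contractible cycle of length at most 6, and delete its vertices. Either the remainder embeds in a surface of smaller Euler genus, or it is a disjoint union of two graphs embedded with Euler genera g₁, g₂ ≥ 1, where g₁ + g₂ = g. Planar graphs need no further deletions. By induction, the total number of deletions is at most one of

6,  6 + 20(g−1) − 13,  6 + (20g₁ − 13) + (20g₂ − 13).

Each of these is at most 20g − 13. So assume that G has edge-width at least 7, and let H be its frame.

**Step 1: the set X.** A *cut graph* is a subgraph of H whose complement in Σ is an open disc. One exists: delete the edges dual to a spanning tree of the dual graph. Let K be a cut graph with the fewest edges. Deleting vertices near the branch points of such a graph is in the spirit of Kawarabayashi and Thomassen [4].

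The graph K is connected, has minimum degree at least 2, and has no contractible cycle. Euler's formula gives

$$\sum_{x\in V(K)}(\deg_K x-2)=2g-2.$$

If g ≥ 2, call the vertices of degree at least 3 in K *nodes*. If g = 1, then K is a cycle, and we choose one of its vertices as the only node. Let X be the set of vertices within distance 3 of a node in K.

If g = 1, then |X| ≤ 7. If g ≥ 2, a node of degree k accounts for at most 1 + 3k ≤ 10(k − 2) vertices, so |X| ≤ 20g − 20. In both cases |X| ≤ 20g − 13.

If X = V(K), then G − X is planar and we are done. Otherwise the components of K − X are paths, which we call *middles*. Extend each middle M by one edge of K at each end to obtain a path M⁺. The paths M⁺ are pairwise disjoint and contain no node.

Cutting Σ along K turns H into a flag triangulated disc Δ. Each middle M appears twice on the boundary of Δ, and we call these two appearances *banks*. For a bank β, let β⁺ be the corresponding appearance of M⁺.

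**Step 2: banks are far apart.**

*Claim. A crossing Q of Δ of length ℓ ≤ 3 that starts on a bank has ℓ ≥ 2 and does not end on a different bank.*

In Σ, the crossing Q runs from a vertex a of a middle M to a vertex b of K. The graph K ∪ Q has two faces, both discs.

Suppose b is at distance more than ℓ from a in K. Consider the two paths of K of length ℓ + 1 that start at a. Since a is at distance at least 4 from every node, their inner vertices have degree 2 in K ∪ Q. There are three corners of K ∪ Q at a, and the two next to Q lie in different faces. So one of the two paths has different faces on its two sides. Deleting its edges and inner vertices from K ∪ Q gives a cut graph smaller than K, a contradiction.

Hence K contains a path R from a to b of length at most ℓ. Since H is simple, ℓ ≥ 2.

Suppose Q ends on a different bank. Any path of K between middles, or leaving and re-entering a middle, passes through a node and has length at least 8. So R lies in M, and Q leaves M on one side and returns on the other.

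The cycle Q ∪ R has length at most 6, so it bounds a disc. The graph K meets this cycle only in R, and crosses it there. Thus exactly one edge of K enters the open disc from its boundary. Since K has minimum degree at least 2, it has a cycle inside the disc. That cycle is contractible, a contradiction. This proves the claim.

**Step 3: decomposing H.** Every bank vertex is incident with a non-boundary edge of Δ. Otherwise its two edges of K would lie on a common face of H, and replacing them by the third edge of that face would shorten K.

By the claim, the neighbour walk of a bank β consists of interior vertices of Δ. It runs from a neighbour of one end of β⁺ to a neighbour of the other end. Choose an induced path P_β between these two neighbours, using only vertices of the walk. By the claim again, the paths P_β are pairwise disjoint and have no edges between them. Let P be the union of their vertex sets.

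The path P_β, joined to the ends of β⁺, cuts off from Δ a disc Λ_β containing β⁺. These discs are pairwise disjoint. Cutting them all off leaves a flag triangulated disc H₁, which has every P_β on its boundary.

For each middle M with banks β and β′, glue Λ_β to Λ_{β′} along M⁺. This gives a flag triangulated disc whose boundary consists of P_β, P_{β′} and the two ends of M⁺. Let H₂ be the disjoint union of these discs over all middles.

Form H′ from H₁ and H₂ by identifying their copies of each P_β, and nothing else. Then:

- Each vertex of H − X occurs exactly once in H′. All other vertices of H′ are copies of vertices of X, and deleting them leaves H − X.
- Every clique of H′ lies in H₁ or in H₂, so H′ is K₄-free.
- Every face of H corresponds to a triangle of H′.

Fill each of these triangles as the corresponding face is filled in G. The resulting graph contains G − X as an induced subgraph. By Lemma 5, it remains to represent H′ in ℝ³ so that every triangle is a T.

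**Step 4: the boxes.** By Lemma 12 and Theorem A, H₁ has a representation by rectangles I_v × Z_v ⊂ [0,1] × [−1,0] in which the rectangles of P touch the line z = 0.

Apply the same results to each disc of H₂, reflect the layouts, and place them side by side with gaps. This represents H₂ by rectangles J_v × Z′_v ⊂ [0,1] × [1,2] in which the rectangles of P touch the line z = 1. In both representations, every triangle is a T at a point off these lines.

Define

$$B_v=\begin{cases} I_v\times[0,1]\times Z_v & \text{if } v\in V(H_1)\setminus P,\\ [0,1]\times J_v\times Z'_v & \text{if } v\in V(H_2)\setminus P,\\ I_v\times J_v\times\bigl(Z_v\cup[0,1]\cup Z'_v\bigr) & \text{if } v\in P.\end{cases}$$

We check all pairs of vertices.

- If u ∈ V(H₁)∖P and v ∈ V(H₁), the boxes meet exactly when the rectangles in the representation of H₁ do. The same holds for H₂.
- If u ∈ V(H₁)∖P and v ∈ V(H₂)∖P, the third coordinate separates the boxes.
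- If u, v ∈ P, the third intervals meet. The intervals I_u and I_v meet exactly when uv is an edge, because both rectangles touch z = 0. The same holds for J_u and J_v.

So the boxes represent H′. Each triangle of H₁ remains a T in coordinates 1 and 3, and each triangle of H₂ remains a T in coordinates 2 and 3. This proves Theorem 3. ∎

## 8. A remaining question

The least possible threshold in Theorem 1 grows at least logarithmically in g, because there are graphs of girth Ω(log g) and boxicity at least 5 [1, Section 5]. We have shown that it is at most polynomial. Its true order remains open.
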